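# ELLIPTIC FLOW BEYOND THE GEOMETRIC LIMIT IN A FINAL STATE INTERACTION MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the gain and loss equations with transverse motion and deflections in the limit of an opaque medium, to all orders in the number of collisions and for any convex shape. Each harmonic $v_n$ is the product of a shape factor and a surface factor. For a uniform ellipse of eccentricity $\epsilon$ and isotropic scattering we obtain $v_2=(1/\pi+1/\pi^2)\,\epsilon$, against about $\epsilon/4$ for pure absorption. For the overlap of two nuclei, the geometric limit on $v_2$ turns from an upper bound into a lower bound, at low and at high $p_T$. With smooth profiles there is no limit that vanishes with the eccentricity.

## 1 Introduction

In non-central heavy ion collisions more particles are emitted in the reaction plane than out of it. This elliptic flow $v_2$ is usually attributed to pressure gradients at low $p_T$ and to energy loss at high $p_T$. Capella and Ferreiro [1] proposed that final state interactions contribute at all $p_T$, without thermalization. Their gain and loss equation has no transverse motion. The azimuthal dependence enters through an ansatz, which rescales the density by the path length from the centre of the overlap.

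How large can such a non-flow contribution be? Shuryak [2] found that the $v_2$ due to absorption rises with the opacity towards a geometric limit. For a uniform overlap of two discs of radius $R_A$ at impact parameter $b$, this limit is [3]

$$v_2^*=\frac{\sin2\alpha}{6\alpha},\qquad \cos\alpha=\frac b{2R_A}.\tag{1}$$

It has been used to argue that final state suppression cannot explain the data [2,4]. Later work treated realistic profiles [5], gave a numerical limit for density-dependent absorption [6], and related $v_2$ to the slope of $R_{AA}$ [7]. In all these works the particles move on straight lines. With deflections, analytic results exist for few collisions [8,9]. Many collisions have been studied numerically [10,11] or through a parametrized emitting surface [12].

We keep the gain term in both $p_T$ and azimuth, and solve the opaque limit exactly. No ansatz is needed, and the integrated $v_n$ do not depend on the size of the cross section once all particles escape. The limit (1) is exceeded in the very geometry for which it was derived. Matching diffusion to a Milne boundary layer is a classical idea [13,14], and the isotropic two-dimensional Milne problem is solved in [15]. To our knowledge, the flow coefficients and the inequalities below are new.

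## 2 The final state interaction model

We consider massless particles in the transverse plane, with position $\mathbf x=(x,y)$ and velocity $\mathbf e=(\cos\phi,\sin\phi)$. The medium fills a bounded convex region $K$, whose boundary is smooth except for finitely many corners. Its transverse density $\rho(\mathbf x)$ is smooth and positive up to the boundary, and zero outside. As in [1], it dilutes like $1/\tau$ and has no transverse flow. For $\tau_0<\tau<\tau_f$,

$$\partial_\tau f+\mathbf e\cdot\nabla f=\frac{\rho(\mathbf x)}\tau\Big[\sigma\,(\mathcal Lf-f)+\sigma_{el}\,(k*f-f)\Big].\tag{2}$$

The first term is the $p_T$-shift of [1], with $\mathcal L$ any shift that conserves particle number. The second is the elastic term of a Lorentz gas [9]. The deflection angle has an even probability density $k(\Theta)\ge k_{\min}>0$, so its harmonics $k_n=\int k\cos n\Theta\,d\Theta$ satisfy $|k_n|<1$ for $n\ge1$. Initially $f=q(\mathbf x)F_0(p_T)/2\pi$, with $\int_Kq=1$.

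The elastic term is essential. Without it, integrating (2) over $\mathbf x$ and $p_T$ shows that the azimuthal distribution is conserved. A number-conserving shift alone therefore cannot give $v_2>0$ at all $p_T$.

Equation (2) describes a random flight with collision rate $\sigma_{el}\rho/\tau$. By convexity, a particle that leaves $K$ never returns. Along a given flight the spectrum becomes

$$F=e^{\chi(\mathcal L-1)}F_0,\qquad \chi=\sigma\int\rho\,\frac{d\tau}\tau .\tag{3}$$

For uniform $\rho$, it depends only on the time at which the particle leaves or freezes out. For $F_0\propto p_T^{-\beta}$ and a shift $p_T\to zp_T$, we get $F/F_0=e^{-\chi(1-z^{\beta-1})}$, which has the form of the suppression factor of [1].

Write $\sigma_{el}\,\rho=\gamma\hat\rho(\mathbf x)$ with a fixed profile $\hat\rho$. The *opaque limit* is $\gamma\to\infty$, with

$$\tau_0/\sqrt\gamma\to t_0,\qquad\tau_f/\sqrt\gamma\to t_f,\qquad0\le t_0<t_f\le\infty .\tag{4}$$

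In [1] the ratio $\tau_f/\tau_0$ is proportional to the density. Raising the density at fixed $\tau_0$ then gives $t_0=0$ and $t_f=\infty$.

## 3 Analytical results

### Emission from a flat surface

Take a half-plane with unit collision rate. Let $h$ be the depth, $\theta$ the angle to the outward normal, and $\mu=|\cos\theta|$. The quantity $h-\cos\theta/(1-k_1)$, stopped at the exit, is a martingale bounded below, so it converges. Without an exit it would make jumps of a fixed size infinitely often. Hence the particle leaves with probability one.

The directions at the first passages through the depths $\dots,2,1,0$ form a Markov chain. From any such state, a collision occurs within a path $1/2$ with probability $1-e^{-1/2}$. The new direction has density at least $k_{\min}$ on $|\theta|<\pi/3$. The particle then reaches the next level without collision with probability at least $e^{-2}$. This is Doeblin's condition. The chain therefore has a unique stationary law $M$, even in $\theta$, and for bounded $g$

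$$w(h,\theta)\equiv E_{h,\theta}\,g(\theta_{out})=\langle g\rangle_M+O(e^{-ch}),\qquad c>0,\tag{5}$$

uniformly in the initial direction. We define the surface factors $m_n=\langle\cos n\theta\rangle_M$. For comparison, a black absorber emits with Lambert's law $\frac12\mu\,d\theta$, whose second harmonic is $1/3$.

We first show that, **for every deflection law,**

$$0.348<\frac8{3\pi}-\frac12\ \le\ m_2\ \le\ \frac12 .\tag{6}$$

The function $w$ obeys $\cos\theta\,\partial_hw=k*w-w$. Its first two angular moments are the classical flux and $K$-integrals [13]:

$$\frac d{dh}\int w\cos\theta\,d\theta=0,\qquad\frac d{dh}\int w\cos^2\theta\,d\theta=-(1-k_1)\int w\cos\theta\,d\theta .$$

By (5) the first integral vanishes, and so the second equals $\pi\langle g\rangle_M$ at all depths. At $h=0$, the first identity says that a particle entering with Lambert's law also leaves with it. For such a particle the second identity reads

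$$\langle g\rangle_M=\frac2\pi\,E\big[(\mu_{in}+\mu_{out})\,g(\theta_{out})\big].$$

Under Lambert's law $\omega=|\sin\theta|$ is uniform on $[0,1]$. Both $\mu=\sqrt{1-\omega^2}$ and $\cos2\theta=1-2\omega^2$ decrease with $\omega$, and $E[\mu_{out}\cos2\theta_{out}]=\pi/8$. By the rearrangement inequality, the mixed term lies between its values for $\omega_{out}=1-\omega_{in}$ and for $\omega_{out}=\omega_{in}$:

$$\frac43-\frac{3\pi}8\ \le\ E[\mu_{in}\cos2\theta_{out}]\ \le\ \frac\pi8 .$$

Adding the two terms gives (6).

### Isotropic scattering

For $k=1/2\pi$, the normal displacements between collisions form a symmetric random walk. Its steps have characteristic function $1/r$, with $r=\sqrt{1+\kappa^2}$. Continue the last flight past the surface, up to its next collision. The overshoot is $\mu$ times an independent exponential variable, so its limiting Laplace transform is $G(s)=\langle(1+s\mu)^{-1}\rangle_M$.

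Let $Z$ be the first ascending ladder height of the walk. The renewal theorem and the Wiener–Hopf factorization [16] give

$$G(s)=\frac{1-Ee^{-sZ}}{s\,EZ},\qquad|1-Ee^{i\kappa Z}|^2=1-\frac1r .$$

Since $G(0)=1$, it follows that $|G(i\kappa)|^2=2/[r(1+r)]$. For ${\rm Re}\,s\ge0$ we have ${\rm Re}\,G>0$, and $\ln G$ grows at most logarithmically. Poisson's formula therefore applies:

$$\ln G(s)=\frac s\pi\int_0^\infty\frac{\ln|G(i\kappa)|^2}{s^2+\kappa^2}\,d\kappa .$$

Rescale $\kappa$ by $s$ and differentiate, using $\kappa\partial_\kappa\ln|G|^2=-\kappa^2/r^2-1+1/r$. For $0<s<1$,

$$-\frac{G'}G=\frac1{2(1+s)}+\frac1{2s}-\frac{\arccos s}{\pi s\sqrt{1-s^2}}=\sum_{i\ge1}c_i(-s)^{i-1},$$

with

$$c_1=\frac12+\frac1\pi,\qquad c_2=\frac34,\qquad c_3=\frac12+\frac2{3\pi},\qquad c_4=\frac{11}{16}.$$

The coefficient $c_1$ agrees with the extrapolation length found in [15]. The moments follow from $N\langle\mu^N\rangle=\sum_{i=1}^Nc_i\langle\mu^{N-i}\rangle$. Writing $\cos n\theta$ as a polynomial in $\mu$, we obtain

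$$\begin{aligned}m_2&=\frac1\pi+\frac1{\pi^2}\simeq0.4196,\\ m_3&=-\frac1{9\pi}+\frac1{\pi^2}+\frac2{3\pi^3}\simeq0.0875,\\ m_4&=-\frac1{9\pi}-\frac2{9\pi^2}+\frac2{3\pi^3}+\frac1{3\pi^4}\simeq-0.0330 .\end{aligned}\tag{7}$$

### Factorization for an arbitrary shape

Introduce the diffusion time $T=(\tau^2-\tau_0^2)/[4\gamma(1-k_1)]$, and let $T_f$ be its limiting value at freeze-out. Let $U$ solve

$$\partial_TU=\nabla\cdot(\hat\rho^{-1}\nabla U),\qquad U|_{T=0}=q,\qquad U|_{\partial K}=0 .\tag{8}$$

The outgoing flux is $j=-\hat\rho^{-1}\,\boldsymbol\nu\cdot\nabla U$, where $\boldsymbol\nu$ is the outward normal. We call $\psi$ the azimuth of $\boldsymbol\nu$.

Our main result is the following. **In the opaque limit, the exit time, the exit point and the exit angle $\theta=\phi-\psi$ have the joint law $j\,dT\,dl\,M(d\theta)$ for $T<T_f$. The particles still inside at freeze-out are isotropic.** Since $M$ is even, the integrated harmonics are

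$$v_n\to m_n\,\Omega_n,\qquad\Omega_n=\int_0^{T_f}dT\oint_{\partial K}dl\;j\cos n\psi .\tag{9}$$

The proof has three steps.

*Motion in the bulk.* Put $\delta=\gamma^{-1/2}$, $t=\delta\tau$ and $\lambda=t/\hat\rho$. Extend $\hat\rho$ to a smooth positive function on the plane, constant far away, and ignore freeze-out for the moment. The generator of the flight is

$$\mathcal G=\partial_t+\delta^{-1}\,\mathbf e\cdot\nabla+\delta^{-2}\lambda^{-1}(k*{}-1).$$

For a smooth compactly supported $\varphi(\mathbf x)$, set $\varphi_1=\lambda\,\mathbf e\cdot\nabla\varphi/(1-k_1)$. Then

$$\mathbf e\cdot\nabla\varphi_1=\mathcal A\varphi+\Xi,\qquad\mathcal A\varphi=\frac{\nabla\cdot(\lambda\nabla\varphi)}{2(1-k_1)},$$

where $\Xi$ is a pure second harmonic in $\phi$. With $\varphi_2=\lambda\Xi/(1-k_2)$ we find

$$\mathcal G(\varphi+\delta\varphi_1+\delta^2\varphi_2)=\mathcal A\varphi+O(\delta),$$

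uniformly on bounded intervals of $t$, including $t=0$. The perturbed test function theorem [14,17] states that such an estimate implies convergence in law of the path $\mathbf x(t)$ to the diffusion generated by $\mathcal A$. In the variable $T$ this is the diffusion (8).

*The last collisions.* Fix $A>0$ and stop the flight when its distance to the boundary first equals $A\delta$. The fraction of particles born closer than this tends to zero. The limiting diffusion crosses the boundary as soon as it touches it, and it misses the corners with probability one. So the stopping time and position converge in law to its exit time and position $(t_*,\mathbf x_*)$, whose law is $j\,dT\,dl$. Along a subsequence the direction converges too, and Skorokhod's representation lets us take the convergence to be almost sure.

Now magnify lengths by $1/\delta$ and times by $1/\delta^2$. On bounded regions the boundary tends to a straight line at distance $A$, and the collision rate tends to the constant $1/\lambda_*=1/\lambda(\mathbf x_*,t_*)$. Drive the true flight and the half-plane flight with the same Poisson points and deflection angles. The half-plane flight leaves after finitely many collisions and crosses the line transversally. With probability tending to one, the true flight then leaves on the same segment, and the two exit angles agree in the limit.

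The extra time and displacement vanish in the original units. By (5), the law of the exit angle given $(t_*,\mathbf x_*)$ differs from $M$ by $O(e^{-cA/\lambda_*})$. Letting $A\to\infty$ gives the product law.

*Freeze-out.* The law of $t_*$ has no atoms, so we may restrict the result to $t_*<t_f$. For a particle still inside at $t_f$, condition on its state at $t_f-A\delta^2$. In the limit, the remaining collisions multiply its $n$-th harmonic by $e^{-A(1-k_n)/\lambda}$, which vanishes as $A\to\infty$. This completes the proof.

The $p_T$ dependence follows at once. Take a uniform density, with $t_0>0$ and $\sigma\rho$ fixed. By (3), the probability $P(T)$ of lying in a given $p_T$ bin is bounded and continuous in $T$. Therefore

$$v_n(p_T)\to m_n\,\frac{\int_0^{T_f}dT\,P(T)\oint dl\,j\cos n\psi}{\int_0^{T_f}dT\,P(T)\oint dl\,j+P(T_f)\int_KU(T_f)} .\tag{10}$$

The last term in the denominator is absent for $T_f=\infty$.

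## 4 Elliptic flow

Unless stated otherwise, the density and the production are uniform and $T_f=\infty$. The time-integrated flux is then $|\nabla u|$, where $-\Delta u=1/|K|$ in $K$ and $u=0$ on the boundary.

### The ellipse

For semi-axes $R_x<R_y$, the eccentricity is $\epsilon=(R_y^2-R_x^2)/(R_y^2+R_x^2)$ and $u\propto1-x^2/R_x^2-y^2/R_y^2$. On the boundary,

$$|\nabla u|\propto(1-\epsilon\cos2\psi)^{-1/2},\qquad dl\propto(1-\epsilon\cos2\psi)^{-3/2}d\psi .$$

The flux is thus proportional to $(1-\epsilon\cos2\psi)^{-2}d\psi$, and its harmonics are

$$\Omega_{2N}=\left(\frac\epsilon{1+\sqrt{1-\epsilon^2}}\right)^{N}\left(1+N\sqrt{1-\epsilon^2}\right).\tag{11}$$

In particular $\Omega_2=\epsilon$ exactly. For isotropic scattering and any eccentricity,

$$v_2=\Big(\frac1\pi+\frac1{\pi^2}\Big)\epsilon\simeq0.42\,\epsilon .\tag{12}$$

For any other deflection law, the coefficient lies in the range (6). A black absorber emits in proportion to $dl$ with the factor $1/3$, which gives $v_2=\epsilon/4+O(\epsilon^3)$. The gain term thus raises the linear response by 68%.

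### The overlap of two nuclei

Let $K$ be the intersection of two discs centred at $(\pm b/2,0)$. Set $R_A=1$, $S=\sin\alpha$ and $C=\cos\alpha$. On the boundary, $\cos2\psi=1-2y^2$ and $x^2+y^2=S^2-2C|x|$. Hence

$$\cos2\psi=C^2+x^2-y^2+2C|x| .$$

By Green's identity, the flux average of a harmonic function equals its average over $K$. Let $\Phi$ be the harmonic function equal to $|x|$ on the boundary. Then

$$|K|\,\Omega_2=C^2|K|+\int_K(x^2-y^2)+2C\int_K\Phi .$$

Apply Green's identity to $\Phi$ and $(x^2+y^2-S^2)/4$, which equals $-C\Phi/2$ on the boundary:

$$\int_K\Phi=\frac12\oint|x|\;\mathbf x\cdot\boldsymbol\nu\,dl+\frac C2\int_K|\nabla\Phi|^2 .$$

The elementary integrals are

$$|K|=2(\alpha-SC),\qquad\int_K(x^2-y^2)=C^2|K|-\tfrac43S^3C,$$

$$\tfrac12\oint|x|\;\mathbf x\cdot\boldsymbol\nu\,dl=2S+SC^2-3\alpha C .$$

The conformal map $y+ix=S\tanh[(\xi+i\eta)/2]$ sends the strip $|\eta|<\alpha$ onto $K$. On its edges $|x|=S^2/(\cosh\xi+C)$, so

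$$\Phi=2S\int_0^\infty d\kappa\,\frac{\sinh\kappa\alpha}{\sinh\kappa\pi}\,\frac{\cosh\kappa\eta}{\cosh\kappa\alpha}\,\cos\kappa\xi .$$

Conformal invariance and Parseval's identity give $\int_K|\nabla\Phi|^2=8\pi S^2J$, where

$$J=\int_0^\infty d\kappa\;\kappa\tanh\kappa\alpha\;\frac{\sinh^2\kappa\alpha}{\sinh^2\kappa\pi}.$$

The value that replaces (1) is therefore

$$v_2=m_2\;\frac{SC\,(1+S^2/3)-\alpha C^2+4\pi S^2C^2J}{\alpha-SC}.\tag{13}$$

At $b=R_A$ we have $\alpha=\pi/3$. Substituting $w=2\kappa\alpha$ and integrating by parts,

$$J=\frac9{4\pi^2}\int_0^\infty dw\left[\frac1{2\cosh w+1}-\ln\frac{\cosh w+1}{\cosh w+\frac12}\right]=\frac9{4\pi^2}\left[\frac\pi{3\sqrt3}-\frac{\pi^2}{18}\right].$$

This gives $\Omega_2=(48\sqrt3-17\pi)/(32\pi-24\sqrt3)\simeq0.504$. Then $v_2\simeq0.212$ for isotropic scattering, and $v_2>0.175$ for every deflection law. The geometric limit at this impact parameter is $v_2^*\simeq0.138$.

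### Dependence on $p_T$

We now show that (1) is exceeded bin by bin, for every $0<b<2R_A$. The key fact is that, at every time, the flux $j$ decreases from the middle of each arc towards the tips. We use a rotating version of the Alexandrov–Serrin reflection argument [18].

The right arc belongs to the circle centred at $(-b/2,0)$ and has $|\psi|<\alpha$. Take $0\le\psi_1<\psi_2<\alpha$. Let $\mathbf x\mapsto\mathbf x^*$ be the reflection in the line through that centre at angle $(\psi_1+\psi_2)/2$. For a point above the line, the reflection preserves the distance to this centre and reduces the distance to the other one. So the part of $K$ above the line is mapped into $K$.

On that part, $U(\mathbf x^*)-U(\mathbf x)$ solves the heat equation with non-negative initial and boundary values. It is therefore non-negative. It vanishes at the boundary point $\psi_2$, so its inward derivative there is non-negative, which means $j(\psi_1)\ge j(\psi_2)$.

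Since $\cos2\psi$ also decreases along the arc, Chebyshev's inequality gives

$$\oint j\cos2\psi\,dl\ \ge\ \frac{\sin2\alpha}{2\alpha}\oint j\,dl$$

at every $T$. Inserting this in (10), we obtain for every populated bin, every initial spectrum and every $p_T$-shift

$$v_2(p_T)\ \ge\ 3m_2\,v_2^*\ >\ v_2^* .\tag{14}$$

The factor $3m_2$ is about $1.26$ for isotropic scattering and always exceeds $1.04$. For finite $T_f$, the bound is multiplied by the fraction of the bin that escapes before freeze-out.

Equation (10) holds when energy is lost slowly compared with the deflections. At high $p_T$ the yield comes instead from a thin skin, and we treat this regime separately. Take the power-law spectrum of Section 2. Let $\rho\to\infty$ with both cross sections and $\tau_0$ fixed, and with $\tau_f/\tau_0$ bounded away from 1. This is the limit in which (1) was derived. A flight with elastic optical path $\zeta=\gamma\ln(\tau/\tau_0)$ has weight $e^{-a\zeta}$, where $a=\sigma(1-z^{\beta-1})/\sigma_{el}>0$.

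A particle born at depth $h\tau_0/\gamma$ needs at least that much time to leave. For $a\gamma\ge2$, its weight on leaving is at most

$$(1+h/\gamma)^{-a\gamma}\le(1+ah/2)^{-2},$$

which is integrable in $h$. The particles that freeze out have weight $(\tau_0/\tau_f)^{a\gamma}=o(1/\gamma)$, negligible against the skin yield of order $1/\gamma$. We may thus magnify by $\gamma/\tau_0$, couple the flights as in Section 3, and use dominated convergence. Each boundary element emits like a half-plane with a uniform source.

The time-integrated density in that half-plane obeys $\mathbf e\cdot\nabla f=k*f-f-af+1$, with no incoming particles. Since $k$ is even, this is also the equation for the weighted residence time of the reversed flight. The emitted law is therefore proportional to $\cos\theta\,I(\theta)\,d\theta$, with

$$I(\theta)=E\int_0^{\zeta_{out}}e^{-a\zeta}\,d\zeta$$

for a particle that enters at angle $\theta$ to the inward normal.

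Assume now that the scattering is forward peaked or isotropic, meaning that $k$ is non-increasing on $[0,\pi]$. Then $k$ is a mixture of uniform laws on centred arcs. The overlap of two arcs decreases with the distance between their centres. So the angle to the inward normal after a collision is stochastically increasing in the angle before it.

Two particles entering with $|\theta_1|<|\theta_2|$ can then be coupled so that they collide at the same times and keep $|\theta_1|\le|\theta_2|$. The first is always strictly deeper, and it leaves later. Hence $I$ is strictly decreasing in $|\theta|$. Chebyshev's inequality for Lambert's law now gives

$$v_2\to\frac{\sin2\alpha}{2\alpha}\;\frac{\int\cos2\theta\cos\theta\,I\,d\theta}{\int\cos\theta\,I\,d\theta}\ >\ v_2^* .\tag{15}$$

Without deflections $I$ is constant and (1) is recovered. Any amount of forward-peaked elastic scattering raises $v_2$ above it.

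### Smooth profiles

One might hope to restore the geometric limit with a larger coefficient in front of $\epsilon$. This is impossible. Take

$$q\propto\hat\rho=e^{-Q/2},\qquad Q=x^2/R_x^2+y^2/R_y^2,$$

on the region $Q<\Lambda^2$, with $R_x<R_y$. The eccentricity does not depend on $\Lambda$.

After a time change, which leaves the exit point unchanged, the diffusion (8) has generator

$$\Delta+\frac x{R_x^2}\,\partial_x+\frac y{R_y^2}\,\partial_y .$$

Its coordinates are repulsive Ornstein–Uhlenbeck processes. In the new time $T'$, both $xe^{-T'/R_x^2}$ and $ye^{-T'/R_y^2}$ converge almost surely to non-zero limits, so $y/x\to0$. As $\Lambda\to\infty$ the exit time diverges, and the normal at the exit point tends to the $x$ axis. Thus

$$\lim_{\Lambda\to\infty}\ \lim_{\gamma\to\infty}v_2=m_2>0.348\qquad\text{for every }\epsilon>0 .\tag{16}$$

These opacities are far from physical. The result shows that, once deflections are allowed, no bound that vanishes with $\epsilon$ can hold for all profiles and opacities.

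### Higher harmonics

Return to a uniform medium, with boundary $r=1-d\cos n\vartheta$ in polar coordinates. To first order in $d$:

- The eccentricity is $\epsilon_n=-\langle r^n\cos n\vartheta\rangle/\langle r^n\rangle=(n+2)d/2$.
- The solution is $u\propto1-r^2-2d\,r^n\cos n\vartheta$.
- The flux per unit angle is proportional to $1+(n-2)d\cos n\vartheta$.
- The normal has azimuth $\psi=\vartheta-nd\sin n\vartheta$.

Hence $\Omega_n=(n^2+n-2)d/2=(n-1)\epsilon_n$. With (7), the linear responses for isotropic scattering are

$$v_2\simeq0.420\,\epsilon_2,\qquad v_3\simeq0.175\,\epsilon_3,\qquad v_4\simeq-0.099\,\epsilon_4 .\tag{17}$$

Straight-line suppression in the same medium gives $v_3=0$ at every opacity, because opposite directions have the same distribution of path lengths. The triangular flow in (17) is due entirely to the deflections.

For a slightly deformed ellipse, (11) gives $v_4/v_2^2\to3m_4/(4m_2^2)\simeq-0.14$. A negative $v_4$ also appears at first order in the opacity [9]. Ideal hydrodynamics gives $+1/2$ for fast particles [19], and the measured $v_4$ is positive [20]. In this geometry the sign of $v_4$ therefore separates isotropic rescattering from collective flow, a distinction left open in [1].

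We have replaced the path-length ansatz of [1] by an exact opaque-limit solution that conserves particle number. It gives a positive $v_2$ at low and at high $p_T$, above the geometric limit, with no flow and no thermalization. The model is two-dimensional and neglects recoil and transverse expansion. We have not bounded the corrections at finite opacity, and we do not present these values as a fit to data. They show that a measured $v_2$ above the geometric limit does not by itself exclude final state interactions in a medium at rest.
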